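# The Viterbo inequality for planar convex bodies with three antipodal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Viterbo inequality $c(K\times Q)^2\le 2|K||Q|$ for Lagrangian products of planar convex bodies whenever one factor has three pairwise antipodal points. This infinite-dimensional class contains all quadrilaterals, all hexagons with parallel opposite sides, and the Reuleaux triangle. We deduce that every Lagrangian product of two planar convex bodies has systolic ratio at most $7/6$; the previous bound was about $\sqrt2$. We also prove the inequality when one factor is a disk, which improves Wetzel's 1973 lower bound for translation covers of closed curves.

## 1. Introduction

A *body* is a compact convex subset of $\mathbb R^2$ with nonempty interior. We write $|K|$ for area and $c$ for the Ekeland–Hofer–Zehnder capacity. The *systolic ratio* of the Lagrangian product $K\times Q$ is
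$$\operatorname{sys}(K,Q)=\frac{c(K\times Q)^2}{2|K||Q|}.$$
The *Viterbo inequality* is the statement $\operatorname{sys}(K,Q)\le1$. Let $\kappa$ be the supremum of $\operatorname{sys}$ over all pairs of bodies.

### Previous results

- Haim-Kislev and Ostrover [HO] showed that the inequality fails for two regular pentagons. Their example gives $\kappa\ge(3+\sqrt5)/5\approx1.047$.
- The inequality holds for all $K$ when $Q$ is a triangle or a parallelogram [Ba], or a trapezoid [R1]. The strongest result of this kind is due to Balitskiy, Mitrofanov and Polyanskii [BMP, Theorem 1.2]. It covers the cases where $Q$ is a **quadrilateral or an affinely regular hexagon**. They note that their methods handle no other hexagon.
- When both factors are centrally symmetric, the inequality follows from Mahler's planar inequality (see [AKO] and [BMP, §4]). Chaidez and Tanny [CT] proved it for convex bodies in $\mathbb R^4$ that are invariant under the quaternion group. Such bodies are centrally symmetric.
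- The best upper bound was $\kappa\le(1-2.6\cdot10^{-7})\sqrt2$ [BMP, §5].
- The case where $Q$ is a disk was open. It is equivalent to Rudolf's conjecture [R2] that a body containing a translate of every closed curve of length $1$ has area at least $1/(2\pi)=0.15915\ldots$. The best lower bound for this area was Wetzel's $0.15544$ [We].

### New results

Two points of a body are *antipodal* if they lie on two distinct parallel supporting lines. Call a body **trigonal** if it has three pairwise antipodal points.

**Theorem 1.** *If $K$ or $Q$ is trigonal, then $\operatorname{sys}(K,Q)\le1$.*

The other factor is arbitrary, and neither factor has to be symmetric or polygonal. The following bodies are trigonal.

1. *Every body whose boundary contains a segment with antipodal endpoints.* Take the two endpoints and a point farthest from their line. This includes half-disks and all polygons with two consecutive angles of sum at most $\pi$. In particular it includes all quadrilaterals and the truncated squares of [BMP, §6.2].
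2. *Every body that lies in a hexagon with parallel opposite sides and contains three alternate vertices of that hexagon.* This includes the Reuleaux triangle and all centrally symmetric hexagons.

So Theorem 1 contains both cases of [BMP, Theorem 1.2]. Every centrally symmetric hexagon attains equality with a suitable triangle [BMP, §4]. Hence Theorem 1 also determines the minimal area in the covering problem of [BMP] for all these hexagons.

**Theorem 2.** *For all bodies $K$ and $Q$ we have $\operatorname{sys}(K,Q)\le7/6$. If one of them is centrally symmetric, then $\operatorname{sys}(K,Q)<1.061$.*

**Theorem 3.** *A body containing a translate of every closed curve of Euclidean length $1$ has area greater than $0.1592$. In particular, $\operatorname{sys}(K,Q)<1$ whenever $Q$ is a disk.*

We do not determine $\kappa$. We also do not decide whether $1.061$ can be replaced by $1$.

### Method

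We represent $Q$-length by a measure on chords of $K$. A discrete form of Pu's systolic inequality then gives a lower bound on the number of crossings between chords.

The Finsler version of Pu's inequality is due to Ivanov [Iv], and [CT] applies it to Viterbo's conjecture through a different construction. For the treatment of Finsler area as a crossing number, see Cossarini [Co].

Ivanov's inequality requires a reversible metric, and $Q$-length is not reversible. We overcome this with an exact identity (Lemma 6) that splits the problem into two reversible ones.

## 2. Preliminaries

Let $h_K$ be the support function of $K$. The mixed area is
$$V(K,L)=\tfrac12\int_{\partial L}h_K(n)\,ds,$$
where $n$ is the outer unit normal. It is symmetric, monotone and translation invariant, and $V(K,K)=|K|$.

The $Q$-length of a closed curve $\gamma$ is $\int h_Q(\dot\gamma)\,dt$. We use only the following facts about the capacity; see [AO], [ABKP] and [BMP, §2].

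- $c(K\times Q)=c(Q\times K)$, and $c$ is monotone under inclusion.
- $c(K\times Q)$ is the largest $\ell$ such that every closed curve of $Q$-length at most $\ell$ has a translate in $K$.

Fix $K$ and $Q$, and put $c=c(K\times Q)$. Let $P$ be $Q$ rotated clockwise by $\pi/2$. For a nonempty compact set $L$, put
$$p_\pm(L)=2V(\operatorname{conv}L,\pm P).$$
These are the $Q$-lengths of the boundary of $\operatorname{conv}L$ in its two orientations.

If $p_+(L)<c$ or $p_-(L)<c$, then $\lambda L$ has a translate in $K$ for some $\lambda>1$. Therefore
$$p_\pm(L)\ge c\quad\text{whenever $L$ has no translate in }\operatorname{int}K.\tag{1}$$

The body $L=\pm cP/(2|P|)$ satisfies $p_\pm(L)=c$, so it has a translate in $K$. Thus $|K|\ge V(K,L)$, that is,
$$4|K||Q|\ge c\,p_\pm(K).\tag{2}$$

## 3. A crossing inequality

Let $\Gamma$ be a topological circle with three *marked points*. They divide $\Gamma$ into three closed arcs, called *sides*. A *transversal* is a set of at most three points of $\Gamma$ that meets every side. Any arc containing two marked points contains a side, and so it meets every transversal.

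A *chord* is an unordered pair of distinct points of $\Gamma$. It *splits* a set $T$ if both open arcs that it determines meet $T$. Two chords *cross* if their four endpoints are distinct and alternate. For a measure $\nu$ on chords, let $X(\nu)$ be the $(\nu\otimes\nu)$-measure of the set of ordered crossing pairs.

**Lemma 4.** *Let $\nu$ be a finite Borel measure on chords such that the chords with any given endpoint form a null set. Let $k\ge0$, and suppose that every transversal is split by a set of chords of measure at least $k$. Then $X(\nu)\ge k^2$.*

We use the following theorem of Lins [Li]; see also [Sc, Chapter 74].

> Let $G$ be a finite graph embedded in $\mathbb{RP}^2$, with all degrees even. The maximum number of edge-disjoint noncontractible circuits of $G$ equals the minimum number of intersections with $G$ of a noncontractible closed curve avoiding the vertices. Intersections are counted with multiplicity.

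*Proof of Lemma 4.* **Finite version.** Consider finitely many chords with distinct, unmarked endpoints. Suppose that they have $x$ unordered crossing pairs, and that every transversal is split by at least $j$ of them. We claim that
$$2x\ge j^2-j/2.\tag{3}$$

Identify $\Gamma$ with the boundary of the positive octant $O$ of the unit sphere, with the marked points at the corners. Draw the chords as simple arcs through the interior of $O$. Do this so that crossing chords cross once, other pairs are disjoint, and no three chords are concurrent.

Consider the folding map
$$\Phi:\mathbb{RP}^2\to O,\qquad \pm(y_1,y_2,y_3)\mapsto(|y_1|,|y_2|,|y_3|).$$
The preimage of the drawing is a graph $G$. It has $4x$ vertices of degree four over the crossings, and vertices of degree two over the endpoints.

Let $\gamma$ be a noncontractible closed curve avoiding the vertices of $G$. It lifts to a path on the sphere from some $y$ to $-y$, and each coordinate vanishes somewhere on this path. Hence the closed curve $\Phi\circ\gamma$ passes through a transversal. It meets each chord splitting that transversal at least twice. So $\gamma$ meets $G$ at least $2j$ times.

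By Lins' theorem, $G$ has $2j$ edge-disjoint noncontractible circuits. Any two of them intersect, necessarily at a vertex of degree four. Each such vertex lies on at most two of the circuits. Thus $4x\ge\binom{2j}{2}$, which is (3).

**Passage to measures.** By scaling, assume that $\nu$ is a probability measure. Sample chords independently from $\nu$. Almost surely their endpoints are distinct and unmarked. Among the first $n$ chords, let $x_n$ be the number of crossing pairs, and let $j_n$ be the least number that split a transversal.

Parametrize $\Gamma$ by $[0,1)$, and chords by pairs $a<b$. The chords splitting a given transversal are described by a disjoint union of boundedly many products of intervals, some possibly degenerate. The Glivenko–Cantelli theorem for rectangles therefore gives $\liminf j_n/n\ge k$ almost surely.

Since $\mathbb E[2x_n]=n(n-1)X(\nu)$, inequality (3) and Fatou's lemma give $X(\nu)\ge k^2$. ∎

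## 4. Proof of Theorem 1

By symmetry, assume that $K$ is trigonal. By approximation from outside, assume that $Q$ is a polygon. Take $\Gamma=\partial K$, and mark three pairwise antipodal points $A_1,A_2,A_3$.

**Lemma 5.** *Every transversal $T$ satisfies $p_\pm(T)\ge c$.*

*Proof.* By (1), it suffices to exclude $T+v\subset\operatorname{int}K$. Suppose this holds, and regard $v\ne0$ as pointing upward. Then $T$ lies in the open lower boundary arc $U$ of $K$, that is, the part of the lower boundary over the interior of the horizontal projection of $K$.

Every outer normal $n$ at a point of $U$ satisfies $\langle n,v\rangle<0$. So $U$ contains no antipodal pair. The complementary arc therefore contains two marked points, and hence meets $T$. This is a contradiction. ∎

### 4.1. A measure on half-planes

Let $u_1,\dots,u_N$ be the outer normals of the edges of $P$, each with the length of its edge. Then
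$$p_\pm(L)=\sum_j h_L(\pm u_j).$$
Write $p_\pm=p_\pm(K)$. Consider the open half-planes
$$\eta=\{x:\langle x,u_j\rangle>t\},\qquad -h_K(-u_j)<t<h_K(u_j).$$
Let $\mu$ be the measure on these half-planes that equals $dt$ for each $j$. Its total mass is $p_++p_-$. For nonempty compact $L\subset K$, the definition gives
$$\mu\{\eta:\eta\cap L=\varnothing\}=p_+-p_+(L),\qquad \mu\{\eta:L\subset\eta\}=p_--p_-(L).\tag{4}$$
In particular, the half-planes containing a given point of $K$ have measure $p_-$.

Each $\eta$ determines an open arc $I(\eta)=\eta\cap\partial K$, whose endpoints form a chord. The half-planes whose boundary passes through a given point form a null set. We may therefore disregard chords with a marked endpoint, and pairs of chords with a common endpoint.

Call $\eta$ *small* if it contains at most one marked point, and *large* otherwise. Let $\mu_+$ and $\mu_-$ be the restrictions of $\mu$ to the small and the large half-planes, respectively. Let $m_\pm$ be their masses, and put
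$$\delta=m_+-p_+=p_--m_-.$$
We also regard $\mu_\pm$ as measures on chords, and write $X_\pm=X(\mu_\pm)$.

Let $T$ be a transversal. Every large half-plane meets $T$, and no small half-plane contains $T$. So (4) gives
$$\mu_\pm\{\text{chords splitting }T\}=m_\pm-\bigl(p_\pm-p_\pm(T)\bigr)=p_\pm(T)\pm\delta.\tag{5}$$

Let $S(\eta)$ be $I(\eta)$ if $\eta$ is small, and the complementary open arc if $\eta$ is large. Thus $S(\eta)$ contains at most one marked point. For $x\in\partial K$, put
$$f_\pm(x)=\mu_\pm\{\eta:x\in S(\eta)\}.$$
Counting the half-planes that contain $x$ gives $p_-=f_+(x)+m_--f_-(x)$. Hence
$$f_+(x)-f_-(x)=\delta\qquad\text{for all }x\in\partial K.\tag{6}$$

### 4.2. The volume identity

**Lemma 6.** $\;2|K||Q|=\tfrac12(X_++X_-)-\delta^2$.

*Proof.* We compute
$$\mathcal N=(\mu\otimes\mu)\{(\eta,\eta'):I(\eta')\subset I(\eta)\}$$
in two ways.

**First count.** Fix $\eta=\{\langle x,u_j\rangle>t\}$, and let $l_j(t)$ be the Euclidean length of $K\cap\partial\eta$. The inclusion $I(\eta')\subset I(\eta)$ holds exactly when $\eta'$ misses the body $K\setminus\eta$. By (4), such $\eta'$ have measure
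$$p_+(K)-p_+(K\setminus\eta)=\int_{I(\eta)}h_P(n)\,ds-l_j(t)\,\frac{h_P(u_j)}{\|u_j\|}.$$

Now integrate over $\eta$. Each boundary point lies in half-planes of measure $p_-$, so the first term contributes $p_+p_-$. Since $\int l_j(t)\,dt=\|u_j\|\,|K|$, the second term contributes $|K|\sum_jh_P(u_j)=2|K||Q|$. Therefore
$$\mathcal N=p_+p_--2|K||Q|.\tag{7}$$

**Second count.** For signs $\sigma,\tau$, put
$$M_{\sigma\tau}=(\mu_\sigma\otimes\mu_\tau)\{(\eta,\eta'):S(\eta)\cap S(\eta')\ne\varnothing\}.$$

Two arcs $S(\eta)$ and $S(\eta')$ cannot cover $\partial K$, because together they contain at most two marked points. So they are disjoint, or nested, or their chords cross. Count the endpoints of either arc that lie in the other arc. This number is $0$ in the first case and $2$ in the other two cases.

Let $\bar f_\pm(\eta)$ be the average of $f_\pm$ over the two endpoints of the chord of $\eta$. The endpoint count gives
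$$M_{\sigma\tau}=\int\bar f_\tau\,d\mu_\sigma+\int\bar f_\sigma\,d\mu_\tau.$$
By (6),
$$\tfrac12(M_{++}+M_{--})-M_{+-}=\int(\bar f_+-\bar f_-)\,d(\mu_+-\mu_-)=\delta(m_+-m_-).$$

Now sort the pairs with $I(\eta')\subset I(\eta)$ by type.

- Pairs of small half-planes contribute $\frac12(M_{++}-X_+)$.
- Pairs of large half-planes contribute $\frac12(M_{--}-X_-)$.
- If $\eta'$ is small and $\eta$ is large, the inclusion means $S(\eta')\cap S(\eta)=\varnothing$. These pairs contribute $m_+m_--M_{+-}$.
- If $\eta'$ is large and $\eta$ is small, the inclusion is impossible.

Adding these contributions gives
$$\mathcal N=m_+m_-+\delta(m_+-m_-)-\tfrac12(X_++X_-).$$
Finally,
$$p_+p_-=(m_+-\delta)(m_-+\delta)=m_+m_-+\delta(m_+-m_-)-\delta^2.$$
Comparison with (7) proves the lemma. ∎

### 4.3. Conclusion

**Case $|\delta|\le c$.** By (5) and Lemma 5, we may apply Lemma 4 to $\mu_\pm$ with $k=c\pm\delta\ge0$. Lemma 6 then gives
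$$2|K||Q|\ge\tfrac12\bigl((c+\delta)^2+(c-\delta)^2\bigr)-\delta^2=c^2.$$

**Case $|\delta|>c$.** Take the transversal $T=\{A_1,A_2,A_3\}$. The chord of $\eta$ splits $T$ exactly when $S(\eta)$ contains one marked point. So (5) reads
$$p_\pm(T)\pm\delta=f_\pm(A_1)+f_\pm(A_2)+f_\pm(A_3).$$
Subtracting these two equations and using (6), we get $p_+(T)-p_-(T)=\delta$.

Both numbers $p_\pm(T)$ are at least $c$, so one of them exceeds $2c$. Since $T\subset K$, one of $p_\pm(K)$ also exceeds $2c$. Now (2) gives $2|K||Q|>c^2$.

This proves Theorem 1. ∎

## 5. Proof of Theorem 2

A *parallel hexagon* about $K$ is an intersection of three strips with distinct directions, each bounded by two supporting lines of $K$. Some of its six sides may have length zero.

**Lemma 7.** *If $H$ is a parallel hexagon about $K$, then for every body $Q$,*
$$\operatorname{sys}(K,Q)\le\frac12\left(1+\frac{|H|}{|K|}\right).$$

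*Proof.* Let $L_1,\dots,L_6$ be the six supporting lines, in the cyclic order of their outer normals. Let $w_i=L_i\cap L_{i+1}$ be the vertices of $H$. Put
$$K'=\operatorname{conv}(K\cup\{w_1,w_3,w_5\}),\qquad K''=\operatorname{conv}(K\cup\{w_2,w_4,w_6\}).$$
Both bodies lie in $H$. Both are trigonal, because $w_i\in L_i$ and $w_{i+2}\in L_{i+3}$.

Let $n$ lie between the normals of $L_i$ and $L_{i+1}$. On $H$, the function $\langle\cdot,n\rangle$ is maximal at $w_i$ and minimal at $w_{i+3}$. Each side $[w_{i\pm1},w_i]$ contains a point of $K$, so $\langle w_{i\pm1},n\rangle\le h_K(n)$. Hence one of $h_{K'},h_{K''}$ equals $h_H$ on this interval of normals, and the other equals $h_K$.

The area formula $\frac12\int(h^2-h'^2)\,d\theta$ now gives $|K'|+|K''|=|K|+|H|$. By monotonicity and Theorem 1,
$$c(K\times Q)^2\le2|Q|\min(|K'|,|K''|)\le|Q|\,(|K|+|H|).\qquad∎$$

**Lemma 8.** *Every body $K$ has a parallel hexagon $H$ with $|H|\le\frac43|K|$.*

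*Proof.* By Besicovitch [Be], there is an affinely regular hexagon $E$ with all vertices on $\partial K$. After an affine map, $E$ is regular, is centered at $0$, and has area $6$. Its vertices $v_i$, $i\in\mathbb Z/6$, satisfy $v_{i-1}+v_{i+1}=v_i$.

Let $\ell_i$ be the linear functional with $\ell_i(v_i)=\ell_i(v_{i+1})=1$. Write $\max_K\ell_i=1+t_i$, so that $t_i\ge0$. Let $H=\bigcap_i\{\ell_i\le1+t_i\}$, and put
$$s=\sum t_i,\qquad Y=\sum t_it_{i+1},\qquad Z=\sum t_i^2.$$
The $i$th side of $H$ is $1+t_{i-1}+t_{i+1}-t_i$ times as long as a side of $E$. Therefore
$$|H|=6+2s+2Y-Z,\qquad |K|\ge V(K,E)=6+s.$$
It suffices to prove
$$2Y-Z\le2-\tfrac23s.\tag{8}$$

**A consequence of convexity.** Choose $z_i\in K$ maximizing $\ell_i$, and write
$$z_i=(1-b_i)v_i+(1-a_i)v_{i+1}.$$
Then $a_i+b_i=1-t_i$.

Choose a linear functional $g_i$ with $g_i(v_i)=1=\max_Kg_i$. Then $g_i(v_{i-1})=x_i$ and $g_i(v_{i+1})=1-x_i$ for some $x_i\in[0,1]$. The inequalities $g_i(z_i)\le1$ and $g_i(z_{i-1})\le1$ read
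$$(1-x_i)t_i\le x_ib_i,\qquad x_it_{i-1}\le(1-x_i)a_{i-1}.$$
So $t_i>0$ implies $x_i>0$ and $b_i\ge0$. Likewise, $t_{i-1}>0$ implies $x_i<1$ and $a_{i-1}\ge0$.

If $t_{i-1}$ and $t_i$ are both positive, multiplying the two inequalities gives $t_{i-1}t_i\le a_{i-1}b_i$. By the AM–GM inequality,
$$t_{i-1}a_{i-1}+t_ib_i\ge2t_{i-1}t_i.$$
This also holds when $t_{i-1}t_i=0$. Summing over $i$ yields
$$Z+2Y\le s.\tag{9}$$

**Diagonalization.** Put $d=\sum(-1)^it_i$. The quadratic form $2Y$ has eigenvalue $2$ on the constant vector, $-2$ on the alternating vector, and $\pm1$ on their orthogonal complement. Hence
$$Z+2Y\ge\frac{s^2}2-\frac{d^2}6,\qquad 2Y-Z\le\frac{s^2}6-\frac{d^2}2.$$

If $s\le2$, then $2Y-Z\le s^2/6\le2-\frac23s$.

If $s\ge2$, use (9) to get $d^2\ge3s^2-6s$. Then
$$2Y-Z\le3s-\tfrac43s^2=2-\tfrac23s-\tfrac13(s-2)(4s-3)\le2-\tfrac23s.$$
This proves (8). ∎

Lemmas 7 and 8 give $\operatorname{sys}(K,Q)\le7/6$.

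Now suppose that $K$ is centrally symmetric. Tammela [Ta] proved that its lattice packing density is at least $0.8926$. Equivalently, $K$ lies in a centrally symmetric hexagon, possibly a parallelogram, of area at most $|K|/0.8926$. That hexagon contains a parallel hexagon about $K$. Lemma 7 gives
$$\operatorname{sys}(K,Q)\le\tfrac12\left(1+\tfrac1{0.8926}\right)<1.061.$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

This section is independent of Sections 3–5. Like Wetzel [We], we start from Pál's disk with three caps [Pá]. We then use a mixed-area estimate, in the manner of Chakerian [Ch], together with six circumscribed acute triangles.

Rescale so that every closed curve of length $2$ has a translate in $K$. We must show that $|K|>0.6368$.

The width of $K$ is at least $1$ in every direction. Place the origin at the center of a largest inscribed disk, and let $r$ be its radius. If $r\ge\frac12$, then $|K|\ge\pi/4$ and we are done. So assume $r<\frac12$.

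The origin lies in the convex hull of the contact normals of the disk, and no two of these normals are opposite. So there are three contact normals $n_1,n_2,n_3$ whose convex hull contains $0$ in its interior. The triangle with vertices $rn_i$ has no translate in $\operatorname{int}K$, and its perimeter is at most $3\sqrt3\,r$. By (1),
$$r\ge r_0:=\frac2{3\sqrt3}.$$

### The cap body

By the width bound, there are points $y_i\in K$ with $\langle y_i,-n_i\rangle\ge1-r>r$. The arc $\{n\in S^1:\langle y_i,n\rangle>r\}$ contains $-n_i$ and contains no contact normal. The three arcs therefore lie in different components of $S^1\setminus\{n_1,n_2,n_3\}$, and so they are disjoint.

Move each $y_i$ toward $0$ until $\|y_i\|=1-r$. This only shrinks the arcs. Let $L\subset K$ be the convex hull of the disk and these three points. Put
$$t=\sqrt{1-2r},\qquad\beta=\arccos\frac r{1-r}.$$

Let $\phi_1,\phi_2,\phi_3$ be the polar angles of the three points in cyclic order, and let $\psi_i$ be the angle from $\phi_i$ to $\phi_{i+1}$. Then $\psi_i\ge2\beta$ and $\sum\psi_i=2\pi$.

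The boundary of $L$ consists of arcs of the circle and six tangent segments. These segments have length $t$ and normal directions $\phi_i\pm\beta$. Hence
$$|L|=F(r):=3rt+r^2(\pi-3\beta),\qquad F'(r)=\frac{3t^3}{1-r}+2r(\pi-3\beta)>0.$$

Let $e$ be the sum of $h_K-r$ over the six directions $\phi_i\pm\beta$. Since $h_K\ge r$ in all directions,
$$|K|\ge V(K,L)\ge F(r)+\tfrac12te.\tag{10}$$

At $r_1=\sqrt2-1$ we have $t=r_1$ and $\beta=\pi/4$. So $F(r_1)=r_1^2(3+\pi/4)>0.649$. It remains to treat $r_0\le r<r_1$, where $2\beta>\pi/2$.

### Acute triangles

Suppose three supporting lines of $K$, with outer unit normals $\xi_1,\xi_2,\xi_3$, bound an acute triangle $\Delta\supset K$. Let $\alpha_j$ be the angle between the two normals other than $\xi_j$, and let $R$ be the circumradius of $\Delta$. The sides of $\Delta$ have lengths $2R\sin\alpha_j$.

The feet of the altitudes of $\Delta$ form a triangle of perimeter
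$$\frac{2|\Delta|}R=2\sum_j h_K(\xi_j)\sin\alpha_j.$$
This triangle touches all three sides of $\Delta$, so it has no translate in $\operatorname{int}K$. By (1), its perimeter is at least $2$. Thus
$$\sum_j\bigl(h_K(\xi_j)-r\bigr)\sin\alpha_j\ge1-r\sum_j\sin\alpha_j.\tag{11}$$

Apply (11) to the six triples of directions
$$(\phi_i-\beta,\ \phi_i+\beta,\ \phi_{i+1}+\beta),\qquad(\phi_i-\beta,\ \phi_{i+1}-\beta,\ \phi_{i+1}+\beta),\qquad i\in\mathbb Z/3.$$
The angles between the normals of either triple are $2\beta$, $\psi_i$ and $2\pi-2\beta-\psi_i$. Each is at least $2\beta>\pi/2$, and hence each is less than $\pi$. So the triangles are acute, and every sine in (11) is at most $\sin2\beta$.

By concavity of the sine on $[0,\pi]$, the average of $\sum_j\sin\alpha_j$ over the six triples is at most
$$\Sigma:=\sin2\beta+\sin\tfrac{2\pi}3+\sin\left(\tfrac{4\pi}3-2\beta\right)=\frac{3rt+\sqrt3\,t^2}{(1-r)^2}.$$
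Each of the six directions occurs in exactly three triples. Summing (11) therefore gives
$$3e\sin2\beta\ge6(1-r\Sigma).$$
Since $\sin2\beta=2rt/(1-r)^2$, inequality (10) yields
$$|K|\ge F(r)+W(r),\qquad W(r):=\frac{(1-r)^2}{2r}-\frac32rt-\frac{\sqrt3}2t^2.$$

### Minimizing over $r$

The derivative
$$W'(r)=\frac12+\sqrt3-\frac1{2r^2}-\frac32t+\frac{3r}{2t}$$
is increasing, and $W'(r_0)>-0.66$.

The first term of $F'$ is decreasing and exceeds $0.36$ at $r_1$. The second term is increasing and exceeds $0.35$ at $r_0$. So $F+W$ is increasing on $[r_0,r_1]$.

At $r_0=0.384900\ldots$ we have $t=0.479791\ldots$ and $\beta=0.894700\ldots$. Therefore
$$|K|\ge F(r_0)+W(r_0)=0.62179\ldots+0.01512\ldots>0.6369.$$

Scaling back to curves of length $1$ gives area greater than $0.1592$, which exceeds $1/(2\pi)$. This proves Theorem 3. ∎
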